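# Every Lateral Shift Opens a Mixed Phase in a Quasiperiodic Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasiperiodic ladder with laterally shifted legs is dual to a ladder threaded by a magnetic flux. Numerical studies found that this flux can enhance or suppress localization, and located the transitions with a ratio of bandwidths. We treat the problem analytically, classifying states by their Lyapunov exponents. For every irrational frequency, every nonzero rung coupling and every nonzero flux, we prove that the band edges localize strictly below the Aubry–André threshold, and that extended and localized states coexist on an open set of potential strengths. At strong rung coupling we obtain the mobility edge and both phase boundaries explicitly. We also prove that the bandwidth ratio is exponentially large at extended energies and exponentially small at localized ones. At single-channel transitions its threshold is accurate to $O(N^{-2})$ for Fibonacci cells of $N$ sites. Flux-suppressed and reentrant localization are proved for frequencies near $1/2$.

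*Introduction.—* In one dimension, uncorrelated disorder localizes every state, whereas a quasiperiodic potential must exceed a finite strength to do so. In the Aubry–André (AA) chain, all states cross this threshold together [1,2]. Further couplings can split the transition and open a mixed phase, with extended and localized states at different energies. Proofs of such phases usually rest on an exact solution or a small parameter.

Shao *et al.* [3] recently coupled two identical AA chains and displaced one against the other. The shift acts as a flux in momentum space. At the golden-mean frequency they observed flux-enhanced, flux-suppressed and reentrant localization, and matched the phase boundaries numerically with an anisotropic bandwidth ratio. The flux ladder also describes a spin-orbit-coupled atom in a Rabi field, for which mobility edges and a lowered threshold were computed in Refs. [4,5]; see also Ref. [6]. Comparing the two dispersions of a commensurate approximant goes back to Ref. [7] and underlies the renormalization scheme of Ref. [8]. The closest rigorous result known to us is that of Han and Schlag [9], who proved coexistence for two weakly coupled chains with very different potential strengths. The shifted ladder has no such small parameter.

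In this Letter, we show that enhanced localization and a mixed phase occur for *all* nonzero shifts and rung couplings, and we turn the bandwidth criterion into a theorem. The main tool is a diamagnetic inequality between the ladder and its dual, obtained by making the rung coupling complex. Technical steps are given in the Supplementary Material, Secs. A–E.

*Model and methods.—* Let $\omega=2\pi\alpha$ with $\alpha$ irrational. Without loss of generality, take $t,\kappa>0$ and $0\le\phi\le\pi$. Pauli matrices act on the leg index, and
$$c=\cos(\phi/2),\qquad s=\sin(\phi/2),\qquad U=e^{i\phi\sigma_z/2}.$$
In the units of Ref. [3], the flux ladder and the shifted ladder are
$$(H\psi)_m=U\psi_{m+1}+U^{-1}\psi_{m-1}+[2t\cos(k_y+m\omega)+\kappa\sigma_x]\psi_m, \tag{1}$$
$$(\hat H\chi)_n=t(\chi_{n+1}+\chi_{n-1})+[2\cos(k_x+n\omega+\phi\sigma_z/2)+\kappa\sigma_x]\chi_n. \tag{2}$$
A shift by $q\neq0$ sites gives $\phi=\pm q\omega\neq0$ modulo $2\pi$. The two models are related by
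$$\psi_m=e^{ik_xm}\sum_n\chi_ne^{in(k_y+m\omega)} \tag{3}$$
and have the same spectrum $\Sigma$. As in Ref. [3], the words localized and extended refer to Eq. (1).

The transfer matrix of Eq. (1) is
$$T(x)=\begin{pmatrix}U^{-1}Q(x)&-U^{-2}\\ 1&0\end{pmatrix},\qquad Q(x)=E-2t\cos x-\kappa\sigma_x .$$
Its Lyapunov exponents are $\pm L_1,\pm L_2$, with $L_1\ge L_2\ge0$. Hats denote the same quantities for Eq. (2). We allow complex $E$ and $\kappa$, and average over the phase when the frequency is rational. Conjugation by $(-1)^m\sigma_z$ and a phase shift by $\pi$ show that $\Sigma$ and all exponents are symmetric under $E\to-E$.

An energy in $\Sigma$ is called **localized** if $L_2>0$, **extended** if $\hat L_2>0$, and **critical** if both vanish (cf. Ref. [10]). The phase is **mixed** if localized and extended energies both occur. We write
$$u=L_1-L_2,\qquad \hat u=\hat L_1-\hat L_2,\qquad \Delta=\hat L_2-L_2 .$$

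We use four known facts.

- **(F1)** The exponents are jointly continuous in the frequency and the analytic transfer matrix at every irrational $\alpha$ [11, Theorem 1.5].
- **(F2)** If $\alpha$ is irrational, $u>0$, and $L_1$ is unchanged by small imaginary shifts of the phase, then $T$ is dominated [11, Theorem 1.2 and Sec. 3]. This means that it has an invariant line, uniformly more expanded than an invariant complement, and both are analytic in the phase. At any frequency, domination is stable under perturbations of $\alpha$ and $T$ and makes $L_1$ continuous.
- **(F3)** The spectrum, taken as a union over phases, is continuous in all parameters, including $\alpha$ [12].
- **(F4)** The sum $\hat L_1+\hat L_2+2\ln t$ is the logarithmic potential of the density of states, whose support is $\Sigma$ [13]. It is therefore harmonic in $E$ off $\Sigma$. Since it is finite, $\Sigma$ has no isolated points.

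For a reduced fraction $p/N$ in place of $\alpha$, the $2N\times2N$ Bloch matrix obeys a Chambers-type relation [14],
$$D\equiv\det[E-H(k_x,k_y)]=P+AX+BY+X^2+t^{2N}Y^2+2t^N\cos(N\phi/2)\,XY. \tag{4}$$
Here $X=2\cos Nk_x$ and $Y=2\cos Nk_y$, while $P,A,B$ are real polynomials in $E$ and $\kappa$. Section A derives Eq. (4) and the following consequences.

**Lemma 1.**

(a) $L_1+L_2=\hat L_1+\hat L_2+2\ln t\equiv\Gamma$, so that
$$\Delta=L_1-\hat L_1-2\ln t=\tfrac12(u-\hat u)-\ln t. \tag{5}$$

(b) $L_1$ is harmonic in $E$ wherever $u>0$, and $\hat L_1$ is harmonic wherever $\hat u>0$.

(c) On $\Sigma$, $L_2\hat L_2=0$.

Part (a) is the familiar duality of Thouless sums [15], and part (b) is in the spirit of Avila's global theory [16]. By (c), an energy in $\Sigma$ is extended, critical or localized according as $\Delta$ is positive, zero or negative. When $\phi=0$ or $\kappa=0$, the ladder splits into AA chains and $\Delta=-\ln t$, with the threshold at $t=1$.

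*Localized, extended and mixed phases.—* Let $E_0(t)\le2+2t$ be the top of the spectrum of a single leg. Restricting trial states to one leg shows that $\max\Sigma\ge E_0$.

**Theorem 1 (flux-enhanced localization).** *Let $\phi\ne0$. For every real $E$ with $|E|\ge E_0$, one has $u<\hat u$, that is,*
$$L_2(E)>\hat L_2(E)+\ln t. \tag{6}$$
*In particular, both band edges are localized for all $t\ge1$ and in an interval of $t$ below $1$.*

*Proof.* Fix $E\ge E_0$ and let $\kappa$ range over the closed right half-plane. We combine three observations.

(i) For imaginary $\kappa$, both $U$ and $Q$ are real combinations of $1,i\sigma_x,i\sigma_z$. They commute with $i\sigma_y$ times complex conjugation, an antiunitary operator of square $-1$. By Kramers' theorem, the singular values of every product of transfer matrices come in equal pairs. Hence $u=0$ on the imaginary axis.

(ii) The exponent $\hat L_1$ is harmonic in $\kappa$ for $\operatorname{Re}\kappa>0$ (Sec. B).

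(iii) Both $u$ and $\hat u$ tend to zero as $|\kappa|\to\infty$. On the positive axis (Sec. C),
$$u=\frac{2cE}{\kappa}+O(\kappa^{-2}),\qquad \hat u=\frac{2E}{\kappa}+O(\kappa^{-2}). \tag{7}$$

A top Lyapunov exponent is subharmonic in any analytic parameter. By (ii), the continuous function
$$h=\hat u-u=2(\hat L_1-L_1+\ln t)$$
is therefore superharmonic in the half-plane. It is nonnegative on the boundary by (i), and it vanishes at infinity by (iii). Since $c<1$, Eq. (7) shows that it is not identically zero. The minimum principle gives $h>0$ in the interior, which is Eq. (6). The statement for $t$ slightly below $1$ follows from (F1) and (F3). ∎

For $t\geq1$, any extended states must thus lie in $|E|<E_0$. This explains why Ref. [3] found enhancement at the band edges and suppression near the center. Since $|E|\ge\kappa-E_0$ on $\Sigma$, it also follows that
$$t\ge1\ \text{ and }\ \kappa\ge2E_0\quad\Longrightarrow\quad\text{every energy is localized}. \tag{8}$$

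A lower threshold does not by itself give a mixed phase, because all states could still localize together. The next theorem excludes this. Let $t_-$ be the infimum of the $t$ at which some energy is localized, and $t_+$ the supremum of those at which some energy is extended.

**Theorem 2 (mixed phase).** *Let $\phi\ne0$. There is no $t>0$ at which all of $\Sigma$ is critical. Moreover, $0<t_-<1$ and $t_-<t_+<\infty$, and the phase is mixed on a nonempty open set of $t$.*

*Proof.* Theorem 1 gives the first claim for $t\ge1$. Suppose that $t<1$ and that all of $\Sigma$ is critical.

First let $\phi=\pi$. Then $H$ commutes with $(-1)^m\sigma_x$ and splits into two chains that are translates of each other, so $u\equiv0$. On $\Sigma$ we then have $L_1=0$ and $\hat L_1=-2\ln t$. By Theorem 1 and Lemma 1(b), $\hat L_1$ is real analytic on a neighborhood of $[E_0,\infty)$. Since $\Sigma$ accumulates at $\max\Sigma$, the function $\hat L_1$ is constant there. This contradicts $\hat L_1\sim\ln E$.

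Now let $0<\phi<\pi$. Section D shows that $u>0$ along some ray to infinity in the complex $E$ plane. Let $\Omega$ be the component of $\{u>0\}$ containing this ray.

The set $\Omega$ meets $\Sigma$. Otherwise $u=2L_1-\Gamma$ would be positive and harmonic in $\Omega$, while vanishing on $\partial\Omega$ and at infinity, which is impossible.

At any point of $\Omega$ where $\Delta=0$, Eq. (5) gives $\hat u=u-2\ln t>0$. By Lemma 1(b), $\Delta$ is harmonic near such a point. Apply this at a point of $\Omega\cap\Sigma$. The zeros of $\Delta$ accumulate there, so $\Delta$ vanishes on a real interval. As $\Delta(\bar E)=\Delta(E)$, it vanishes on a disk.

The same harmonicity shows that the interior of the zero set of $\Delta$ is closed in $\Omega$. Hence $\Delta\equiv0$ in $\Omega$. But $u,\hat u\to0$ at infinity, so $\Delta\to-\ln t\ne0$. This contradiction proves the first claim.

For the rest, bound each transfer matrix by its norm and use $|E|\le2+2t+\kappa$. Equation (5) gives, on $\Sigma$,
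$$-\ln[t(4+3t+2\kappa)]\le\Delta\le\ln[(3+4t+2\kappa)/t^2]. \tag{9}$$
All energies are thus extended at small $t$ and localized at large $t$. The set of $t$ with a localized energy and the set of $t$ with an extended energy are both open, by (F1) and (F3). By the first claim they cover $(0,\infty)$. The point $t_-$ does not belong to the first set, so it lies in the second. The two sets therefore overlap, and $t_-<t_+$. Theorem 1 gives $t_-<1$. ∎

In the mixed phase, the two types of energies occupy relatively open subsets of $\Sigma$. Each therefore carries a positive fraction of the states. At strong rung coupling the phase boundaries become explicit.

**Theorem 3 (phase boundaries).** *Fix $0<\phi<\pi$. As $\kappa\to\infty$, uniformly for $0<t\le1$ and $E\in\Sigma$,*
$$\Delta=\ln\frac ct-\frac{s^2}{c^2}\,\frac{|E|-\kappa}{2\kappa}+O(\kappa^{-2}). \tag{10}$$
*Consequently,*
$$t_\pm=\cos\frac\phi2\pm\frac{E_0(1)}{2\kappa}\sin^2\frac\phi2+O(\kappa^{-2}). \tag{11}$$
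*Between these values, up to the same error, the phase is mixed. States are localized above the mobility edge*
$$|E_c|=\kappa\,[1+2\cot^2(\phi/2)\ln(c/t)]+O(\kappa^{-1})$$
*and extended below it.*

The proof is in Sec. C. The mixed window has width $s^2E_0(1)/\kappa$ to leading order.

*Band structure analysis of commensurate approximants.—* Let $E_j(k_x,k_y)$ be the $j$th band at frequency $p/N$. Following Ref. [3], let $W_x$ be its largest variation with $k_x$ at fixed $k_y$, define $W_y$ likewise, and put $R_j=W_x/W_y$.

**Theorem 4 (bandwidth criterion).** *Let $p/N\to\alpha$.*

*(a) Consider any sequence of bands whose energies tend to $E\in\Sigma$. If $\Delta(E)\ne0$, then $\ln R_j$ eventually has the sign of $\Delta(E)$. In all cases,*
$$\tfrac14|\Delta(E)|-o(1)\le N^{-1}|\ln R_j|\le2|\Delta(E)|+o(1). \tag{12}$$

*(b) Let $E$ be critical, with $L_1>0$ and $\hat L_1>0$ (a single-channel transition). There are constants $C,\eta>0$ such that the following holds for large $N$, for all nearby parameters and all bands near $E$. If*
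$$|\Delta|>C\left(|\alpha-p/N|+e^{-\eta N}\right)$$
*throughout the band, then $\ln R_j$ has the sign of $\Delta$.*

The proof is in Sec. E. By compactness, part (a) shows that $\min_jR_j$ grows exponentially exactly when all energies are extended. Likewise, $\max_jR_j$ decays exponentially exactly when all are localized. These are the two tests used in Ref. [3].

For Fibonacci ratios, the bound in part (b) is $O(N^{-2})$, although $N$ rungs would naively resolve an inverse localization length only to order $1/N$. This accounts for the accuracy of modest unit cells.

A single approximant can also certify extended states at all nearby irrational frequencies. The two-site cell gives the following result.

**Theorem 5 (flux-suppressed and reentrant localization).** *Let $t>1$ and $0<\phi<\pi$, and suppose that*
$$\max\left(|\kappa-2c|,\ \big|2\sqrt{c^2+t^2}-\kappa\big|\right)<\min(2s,\ \kappa+2c). \tag{13}$$
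*Then the phase is mixed for every irrational $\alpha$ sufficiently close to $1/2$. At the same $\alpha,t,\phi$, all energies are localized both for small and for large rung coupling.*

*Proof.* Choose $E$ strictly between the two sides of Eq. (13). At frequency $1/2$, put $y=2t\cos k_y$. The eigenvalues of the Bloch matrix are
$$\pm\kappa\pm\sqrt{4c^2+y^2}\quad(X=2),\qquad \pm\sqrt{4s^2+(\kappa\pm y)^2}\quad(X=-2).$$
For every $y$, one eigenvalue lies above $E$ in the first case and two in the second. Hence $D$ has opposite signs at $X=\pm2$. It has one root $X$ in $(-2,2)$ and one outside $[-2,2]$.

At this frequency, therefore, $E$ is in the spectrum, $L_2=0$, and $T$ is dominated. Also $\hat L_2>0$, because near $X=2$ no real $k_y$ solves $D=0$. Equation (5) holds for rational frequencies too (Sec. A), so $L_1-\hat L_1-2\ln t>0$.

By (F2), $L_1$ is continuous at this point. The top exponent $\hat L_1$ is always upper semicontinuous, being an infimum of continuous functions. Thus $\Delta>0$ for nearby frequencies and energies, and (F3) supplies spectrum there. Theorem 1 supplies localized energies. The last claim follows from continuity at $\kappa=0$ and from Eq. (8). ∎

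Condition (13) holds for $\kappa=1.8$, $2t=2.5$ and $\phi=\pi/2$, the couplings at which Ref. [3] observed suppression. With $\kappa=c+\sqrt{c^2+t^2}$, it reduces to $t^2<4s(s+c)$. At $\phi=3\pi/4$, it thus yields extended states for every $1<t<\sqrt{2+2\sqrt2}$, more than twice the AA threshold at the upper end.

*Conclusion.—* Any nonzero lateral shift lowers the localization threshold of the band edges and splits the AA transition, whatever the rung coupling and the irrational frequency. The bandwidth ratio is an asymptotically exact indicator of the resulting phases. Theorems 1–4 include the golden mean.

Two questions remain open. Our phases are defined by Lyapunov exponents, and we have not proved the corresponding pure point or absolutely continuous spectral types. In addition, Theorem 5 gives no explicit neighborhood of $1/2$, so flux-suppressed localization at the golden mean still rests on numerical evidence.

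## Supplementary Material

### A. Commensurate approximants and Lemma 1

Let $\mathsf S$ and $\mathsf Z$ be the $N\times N$ shift and clock matrices. The Bloch matrix is
$$H(k_x,k_y)=Ue^{ik_x}\mathsf S+U^{-1}e^{-ik_x}\mathsf S^{-1}+t(e^{ik_y}\mathsf Z+e^{-ik_y}\mathsf Z^{-1})+\kappa\sigma_x .$$
A discrete Fourier transform turns it into the Bloch matrix of Eq. (2).

Conjugation by powers of $\mathsf S$ and $\mathsf Z$ shows that $D$ has period $2\pi/N$ in each momentum. Transposition followed by conjugation with $\sigma_x$ reverses $k_x$. The reflection $m\to-m$, combined with $\sigma_x$, reverses both momenta. Hence $D$ is a polynomial in $X$ and $Y$, of total degree at most two. Its leading terms come from
$$\det(Ue^{ik_x}\mathsf S+te^{ik_y}\mathsf Z)=\prod_\pm\left(e^{\pm iN\phi/2}e^{iNk_x}+t^Ne^{iNk_y}\right),$$
which proves Eq. (4).

The Floquet multipliers of Eq. (1) are the roots $e^{iNk_x}$ of $D$, and those of Eq. (2) are its roots $e^{iNk_y}$. Jensen's formula shows that both sums in Lemma 1(a) equal the average of $N^{-1}\ln|D|$ over the two momenta. This proves (a) for rational frequencies, and (F1) extends it to irrational ones.

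Write $D=X^2+aX+b$, where $a$ and $b$ depend on $Y$. Up to absolute constant factors, the largest multiplier has modulus $\max(1,|a|,|b|^{1/2})$. The product of the two largest has modulus $\max(1,|a|,|b|)$. For a polynomial in $Y$ of degree at most two, both its maximum modulus and its geometric mean over $k_y$ are comparable to its largest coefficient. Define
$$\mathcal P=\max(|P|,|A|,|B|,1,t^{2N}),\quad \mathcal A=\max(|A|,\mathcal P^{1/2}),\quad \mathcal B=\max(|B|,t^N\mathcal P^{1/2}).$$
Average over $k_y$, repeat the argument for $t^{-2N}D$ as a polynomial in $Y$, and apply (F1). Locally uniformly in all parameters, this gives
$$\frac{\ln\mathcal P}{N}\to\Gamma,\qquad \frac{\ln\mathcal A}{N}\to\Gamma-L_2,\qquad \frac{\ln\mathcal B}{N}\to\Gamma-\hat L_2. \tag{A1}$$

Where $u>0$, we have $\Gamma-L_2>\Gamma/2$, so $\mathcal A=|A|\neq0$ for large $N$. Then $L_1$ is a locally uniform limit of the harmonic functions $N^{-1}\ln|A|$. The same argument with $B$ applies where $\hat u>0$. This proves (b).

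By (F3), any $E\in\Sigma$ is a limit of eigenvalues of the approximants. At these eigenvalues, $D=0$ implies $\mathcal P\le C\max(\mathcal A,\mathcal B)$. Equation (A1) then gives $\min(L_2,\hat L_2)=0$, which is (c).

### B. Harmonicity in the rung coupling

The argument uses positivity and an invariant complex cone, in the tradition of Ref. [17].

Let $E\ge E_0$. Each uncoupled leg of Eq. (2) then has a positive solution $g_n$ at energy $E$ [18]. With $V_n$ the potential on that leg, the ratios $r_n=g_{n+1}/g_n$ satisfy
$$r_n+1/r_{n-1}=(E-V_n)/t.$$
They are therefore bounded above and away from zero. Denote them by $r_n$ on the upper leg and $\tilde r_n$ on the lower leg.

Let $a_n$ be the upper component of $\chi_n$, and let $b_n$ be $-\kappa/t$ times the lower component. Put $\lambda=\kappa^2/t^2$. The eigenvalue equation is equivalent to
$$a'_n=a'_{n-1}/r_{n-1}+b_n,\qquad b'_n=b'_{n-1}/\tilde r_{n-1}+\lambda a_n,$$
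$$a_{n+1}=r_na_n+a'_n,\qquad b_{n+1}=\tilde r_nb_n+b'_n .$$
The second line defines $a'$ and $b'$. This change of variables and its inverse are bounded uniformly in $n$, so they do not affect the exponents.

Set $(v_1,\dots,v_4)=(a,a',b,b')$ and $v_5=\lambda v_1$. Each of the four updates has the form $v_j\to\rho v_j+v_{j+1}$ with $\rho>0$. For $\vartheta=\arg\lambda\in[0,\pi)$, such an update preserves the condition
$$v_j\neq0,\qquad \arg v_1\le\arg v_2\le\arg v_3\le\arg v_4\le\arg v_1+\vartheta .$$
Indeed, the new $v_j$ lies in the sector between $v_j$ and $v_{j+1}$, whose angle is less than $\pi$. Negative $\vartheta$ follows by complex conjugation.

Start from $v_j=d_j\lambda^{j/4}$, using four linearly independent positive vectors $d$. After $n$ steps, let $f_n^d(\lambda)=\sum_{j\le4} v_j$. This function is holomorphic on $\mathbb C\setminus(-\infty,0]$, and
$$\cos(\vartheta/2)\sum_j|v_j|\le|f_n^d|\le\sum_j|v_j| .$$
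The functions $n^{-1}\ln|f_n^d|$ are therefore harmonic, locally uniformly bounded, and even in $\operatorname{Im}\lambda$.

Choose a phase for which the Lyapunov limit holds at a countable dense set of $\lambda$. Along a subsequence, the four functions converge to harmonic limits. For $\lambda>0$ all updates have nonnegative coefficients, so the ratios $f_n^d/f_n^{d'}$ stay bounded above and below. The four limits thus agree on the positive axis. Being even in $\operatorname{Im}\lambda$, they agree everywhere.

Their maximum equals $\hat L_1$ on the dense set, and hence everywhere by continuity. So $\hat L_1$ is harmonic on the slit $\lambda$ plane, which is the half-plane $\operatorname{Re}\kappa>0$.

### C. Large rung coupling

When $\|Q^{-1}\|\le1/3$, the equation
$$M(x)=U^{-1}\left[Q(x)-U^{-1}M(x-\omega)^{-1}\right] \tag{C1}$$
defines a contraction for $M^{-1}$ in the unit ball. Its solution propagates the growing modes, $\psi_{m+1}=M\psi_m$, and has exponents $L_1$ and $L_2$. An approximate solution with residual $O(\delta)$ and inverse of norm at most one differs from $M$ by $O(\delta)$.

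If $|E|$ or $|\kappa|$ tends to infinity with the other fixed, $M$ approaches a multiple of a unitary matrix in relative norm. Hence $u\to0$, and similarly $\hat u\to0$.

We also use the following estimate. If $M$ is conjugate, by a continuous change of frame, to $\operatorname{diag}(\mu_+,\mu_-)[1+O(\delta)]$, then
$$u=\big|\ln|\mu_+/\mu_-|\big|+O(\delta). \tag{C2}$$
The upper bound follows from norms. For the lower bound, we may assume that the first term exceeds a large multiple of $\delta$. The cone in which the more expanded component is the larger one is then invariant, which gives the required growth rate.

**Proof of Eq. (7).** Put $V_m=2t\cos(k_y+m\omega)$ and $\tau=U^{-1}\sigma_x$. The matrix $\tau$ is Hermitian, with eigenvalues $\pm1$. Equation (C1) gives
$$\kappa^{-2}M_{m+1}M_m=1-\kappa^{-1}\left[(E-V_{m+1})U^{-1}\tau+(E-V_m)\tau U^{-1}\right]+O(\kappa^{-2}).$$
Since $e^{2i\omega}\ne1$, a change of frame $1+O(\kappa^{-1})$ removes the oscillating terms. The bracket is replaced by its mean, $2cE\tau$. Equation (C2), applied to the two-step product, gives the formula for $u$. For Eq. (2), the corresponding mean is $2E\sigma_x$, which gives $\hat u$.

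**Proof of Theorem 3.** For $E\in\Sigma$ positive and $t\le1$, write $E=\kappa+\epsilon$ with $\epsilon$ bounded. Then
$$Q=2\kappa|-\rangle\langle-|+\epsilon-2t\cos x,\qquad \sigma_x|-\rangle=-|-\rangle .$$
The leading part of $T/2\kappa$ has rank one and eigenvalue $c$. Its right and left eigenvectors are $(U^{-1}|-\rangle,0)$ and $(\langle-|,0)/c$.

A cone of aperture $O(\kappa^{-1})$ about the right eigenvector is invariant. On it, the growth factor per step is
$$2\kappa c+(\epsilon-2t\cos x)\frac{\cos\phi}{c}+O(\kappa^{-1}).$$
Averaging its logarithm gives
$$L_1=\ln(2\kappa c)+\frac{\epsilon\cos\phi}{2\kappa c^2}+O(\kappa^{-2}).$$
The matrix $t\hat T$ is conjugate to $\begin{pmatrix}\hat Q&-t^2\\1&0\end{pmatrix}$, where $\hat Q$ is $E$ minus the onsite matrix of Eq. (2). The same argument gives
$$\hat L_1+\ln t=\ln(2\kappa)+\frac{\epsilon}{2\kappa}+O(\kappa^{-2}).$$
Equation (5) now yields Eq. (10).

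Projecting onto $\sigma_x=1$ gives an AA chain with hopping $c$, with spectral error $O(\kappa^{-1})$. The extreme values of $\epsilon$ are therefore $\pm cE_0(t/c)+O(\kappa^{-1})$. Since $E_0$ is Lipschitz, inserting these values in Eq. (10) gives Eq. (11) and the mobility edge.

No extended energies occur for $t\ge1$ when $\kappa$ is large. Equation (8) covers $t\le\kappa/4-1$, and Eq. (9) covers the remaining values.

### D. A ray on which $u>0$

Let $t<1$ and $0<\phi<\pi$. By symmetry we may take $0<\omega<\pi$.

We build approximate Floquet solutions from Eq. (3), with $e^{ik_x}=\mu$ of order $|E|$. The site energies of Eq. (2) are then $\mathcal E(\mu e^{i(n\omega\pm\phi/2)})$, where $\mathcal E(\zeta)=\zeta+\zeta^{-1}$.

Two such solutions, with multipliers $\mu_\pm$, form the columns of a matrix $\Psi(x)$. The matrix
$$\Psi(x+\omega)\operatorname{diag}(\mu_+,\mu_-)\Psi(x)^{-1} \tag{D1}$$
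then solves Eq. (C1) approximately.

**The case $\phi\ne\omega$.** Center a solution on the upper or lower site at $n=0$, and keep only the sites within two bonds of it. All these other sites are detuned by an amount of order $|E|$. Eliminating them gives, for $\zeta_\pm=\mu_\pm e^{\pm i\phi/2}$,
$$E=\zeta_\pm+\frac1E\left[1+t^2+\frac{\kappa^2}{1-e^{\mp i\phi}}\right]+O(E^{-2}).$$
The truncation leaves a residual $O(E^{-2})$, and $\Psi=1+O(E^{-1})$. Equation (C2) therefore applies with $\delta=|E|^{-3}$:
$$u=\kappa^2\cot(\phi/2)\,|\operatorname{Im}E^{-2}|+O(|E|^{-3}).$$
This is positive far along the ray $\arg E=\pi/4$.

**The case $\phi=\omega$ (a shift by one site).** The upper site $n$ is now degenerate with the lower site $n+1$. Group these two sites into a cell, and put $\zeta=\mu e^{i\omega/2}$. Equation (2) becomes
$$J\xi_{n+1}+J^{\mathsf T}\xi_{n-1}=D_n\xi_n,\qquad J=\begin{pmatrix}t&0\\ \kappa&t\end{pmatrix},\qquad D_n=E-\mathcal E(\zeta e^{in\omega}).$$
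Keep the cells $|n|\le5$, so that the residual is $O(E^{-5})$. Eliminating all of them except $n=0$ gives the symmetric self-energy
$$F=\frac{JJ^{\mathsf T}}{D_1}+\frac{J^2(J^2)^{\mathsf T}}{D_1^2D_2}+\frac{J^{\mathsf T}J}{D_{-1}}+\frac{(J^2)^{\mathsf T}J^2}{D_{-1}^2D_{-2}}+O(E^{-5}).$$
Write $F=F_0+F_x\sigma_x+F_z\sigma_z$. The two multipliers solve
$$(D_0-F_0)^2=(F_x-iF_z)(F_x+iF_z).$$

Introduce the abbreviations
$$\gamma=\cot(\omega/2),\quad \nu=t^2+\kappa^2/2,\quad w_n=(1-e^{in\omega})^{-1}.$$
Evaluate $F$ at the point $\zeta$ where $D_0=F_0$. There $E=\zeta+(1+\nu)/\zeta+O(\zeta^{-3})$, and
$$\frac1{D_1}=\frac{w_1}{\zeta}+\frac{w_1(e^{-i\omega}-\nu w_1)}{\zeta^3}+O(\zeta^{-5}).$$
It follows that
$$F_x\mp iF_z=\frac{\kappa(t\mp\kappa\gamma/2)}{\zeta}+O(\zeta^{-3}).$$
The factor $F_x+iF_z$ is always of order $\zeta^{-1}$. So is $F_x-iF_z$, unless $t=\kappa\gamma/2$. In that case its $\zeta^{-3}$ coefficient is
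$$2\kappa\operatorname{Re}\left[w_1(e^{-i\omega}-\nu w_1)(t+i\kappa/2)+2t^2w_1^2w_2(t+i\kappa)\right].$$
The two terms equal
$$\kappa^2\gamma+\frac{\kappa^4\gamma}{16}(\gamma^2+1)(\gamma^2+2)\qquad\text{and}\qquad\frac{\kappa^4\gamma}{16}(1-4\gamma^2-\gamma^4).$$
Their sum is
$$\kappa^2\gamma\left(1+\frac{3\kappa^2}{16}-\frac{t^2}{4}\right)>0 .$$

Since $\partial_\zeta F=O(E^{-2})$, moving from this point to the two roots does not change the leading terms. Hence
$$\ln(\mu_+/\mu_-)=\beta E^{-l}[1+o(1)],\qquad \beta\ne0,\quad l\in\{2,3\}.$$

Let $\Xi$ be the matrix of the two normalized amplitudes $\xi_0$. In the eigenbasis of $\sigma_y$, the matrix $F-F_0$ is off-diagonal, with entries proportional to $F_x\pm iF_z$. This gives $\|\Xi^{-1}\|=O(|E|^{l-2})$. Moreover,
$$\Psi=[\operatorname{diag}(1,e^{ix})+O(E^{-1})]\,\Xi,$$
so the inverse of the matrix (D1) is $O(E^{-1})$.

The residual is amplified by at most two factors of $\|\Xi^{-1}\|$, and then divided by $|\mu_\pm|$. Equation (C2) thus applies with $\delta=|E|^{-4}$. We conclude that $u>0$ far along any ray on which $\beta E^{-l}$ is real.

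### E. Proof of Theorem 4

Regard $E_j$ as a continuous function of $(X,Y)\in[-2,2]^2$. Each band has width $O(1/N)$, because its velocity is bounded. Below, $\Gamma$, $L_2$ and $\hat L_2$ are evaluated at the limiting energy $E$.

**Lower bounds.** For complex $E'\to E$, Eqs. (4) and (A1) give
$$\max_X|D(E';X,0)|\ge C^{-1}\max(1,|A|)\ge C^{-1}\mathcal A^2/\mathcal P=e^{N[\Gamma-2L_2+o(1)]}. \tag{E1}$$
The same holds with $X$ and $Y$ exchanged, and with $\mathcal B,\hat L_2$ in place of $\mathcal A,L_2$.

Cauchy's estimate gives $|\partial_ED|\le e^{N[\Gamma+o(1)]}$ on the band. Take $E'=E_j(0,0)$. For every $X$, the polynomial $D(\,\cdot\,;X,0)$ has a root within $W_x$ of $E'$. The left side of Eq. (E1) is therefore at most $W_xe^{N[\Gamma+o(1)]}$. This and the exchanged argument give
$$W_x\ge e^{-N[2L_2+o(1)]},\qquad W_y\ge e^{-N[2\hat L_2+o(1)]}. \tag{E2}$$

**Upper bound.** Suppose that $L_2=0$. Let $X_0$ attain $W_y$, and let $I$ be the interval swept out by $E_j(X_0,Y)$. Each $E'\in I$ solves $D(E';X_0,Y)=0$ for some $Y$. Equation (4) then gives $|D(E';X_0,0)|\le C\mathcal B$.

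Put $\delta=W_y/N$. The polynomial $D$ has $2N$ real roots, and
$$\int_{\mathbb R}\tfrac12\ln(1+\delta^2/x^2)\,dx=\pi\delta .$$
The mean of $\ln|D(E'+i\delta;X_0,0)/D(E';X_0,0)|$ over $I$ is therefore at most $2\pi$. For some $E'\in I$, we obtain
$$|D(E'+i\delta;X_0,0)|\le e^{N[\Gamma-\hat L_2+o(1)]}. \tag{E3}$$

In a suitable gauge, changing $X$ alters only one bond of the ring. This perturbation has at most two positive and two negative eigenvalues, so it changes the eigenvalue counting function by at most two. The function $x\mapsto\ln|x-E'-i\delta|$ has total variation at most $2\ln(C/\delta)$ over the convex hull of the spectrum. Hence $|D(E'+i\delta;X,0)|$ changes by at most a factor $(C/\delta)^4$.

Comparing Eqs. (E1) and (E3) gives
$$W_y\le e^{-N[\hat L_2/4-o(1)]}.$$
Together with Eq. (E2), this proves part (a) when $L_2=0$. The case $\hat L_2=0$ is identical, with the bond taken in Eq. (2). By Lemma 1(c), these two cases are exhaustive.

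**Sharp threshold.** Under the hypotheses of part (b), $u$ and $\hat u$ are positive in a neighborhood. By Eq. (A1), there is $\eta>0$ such that
$$|A|\ge e^{\eta N}\mathcal P^{1/2},\qquad |B|\ge e^{\eta N}t^N\mathcal P^{1/2}.$$
Up to relative errors $O(e^{-\eta N})$, we then have $\partial_XD=A$ and $\partial_YD=B$. To the same accuracy, the largest Floquet multipliers of the two models have moduli $|A|$ and $t^{-2N}|B|$.

The multiplier estimates persist, with a smaller $\eta$, for small imaginary phases. By (F1), $L_1$ and $\hat L_1$ do not depend on these imaginary parts. By (F2), both transfer matrices are dominated.

In a smooth frame and norm adapted to the splitting, each transfer matrix is block diagonal, with a dominant scalar entry. Replacing $\alpha$ by $p/N$ perturbs this form by $O(|\alpha-p/N|)$. The phase average of the logarithm of the scalar entry does not depend on the frequency used to iterate it. An invariant cone therefore shows that the top exponent changes by $O(|\alpha-p/N|)$, locally uniformly in the parameters. Thus
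$$N^{-1}\ln|\partial_XD/\partial_YD|=\Delta+O\left(|\alpha-p/N|+e^{-\eta N}\right).$$

It remains to show that $R_j>1$ whenever $|\partial_XD|>|\partial_YD|$ for all energies of the band and all $(X,Y)$. The opposite case is symmetric.

Along any segment with $|dY|\le|dX|$, the function $D$ is strictly monotone at each fixed energy. Hence $E_j$ is injective, and so strictly monotone, along the segment. These segments form a connected family, so the direction of monotonicity is common to all of them. We may take $E_j$ to increase with $X$.

Write $W_y=E_j(X,Y_1)-E_j(X,Y_2)$. Since $|Y_1-Y_2|\le4$, there is a $Y$ between $Y_1$ and $Y_2$ with
$$|Y-Y_1|\le2-X,\qquad |Y-Y_2|\le2+X .$$
Monotonicity along the two corresponding segments gives
$$W_x\ge E_j(2,Y)-E_j(-2,Y)>E_j(X,Y_1)-E_j(X,Y_2)=W_y .$$
This proves part (b). ∎

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

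[2] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[3] B. Shao, G. Zhang, L. Zhou, J. Gong, and W. Zhu, *Lateral shift as a control knob for localization transitions in a quasiperiodic ladder*, arXiv:2605.25033.

[4] L. Zhou, H. Pu, and W. Zhang, arXiv:1302.5465.

[5] *Duality breaking, mobility edges, and the connection between topological Aubry-André and quantum Hall insulators in atomic wires with fermions*, arXiv:2501.13190.

[6] *Spinful Aubry-André model in a magnetic field: Delocalization facilitated by a weak spin-orbit coupling*, arXiv:1801.00305.

[7] D. J. Thouless, Phys. Rev. B **28**, 4272 (1983); J. H. Han, D. J. Thouless, H. Hiramoto, and M. Kohmoto, Phys. Rev. B **50**, 11365 (1994).

[8] M. Gonçalves, B. Amorim, E. V. Castro, and P. Ribeiro, SciPost Phys. **13**, 046 (2022); Phys. Rev. B **108**, L100201 (2023).

[9] R. Han and W. Schlag, *Non-perturbative localization for quasi-periodic Jacobi block matrices*, arXiv:2309.03423.

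[10] T. Liu and X. Gao, arXiv:2605.10746.

[11] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).

[12] G. A. Elliott, C. R. Math. Rep. Acad. Sci. Canada **4**, 255 (1982); J. Avron and B. Simon, Duke Math. J. **50**, 369 (1983).

[13] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983).

[14] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[15] A. Haro and J. Puig, Nonlinearity **26**, 1163 (2013); R. Han and W. Schlag, arXiv:2306.15122; S. Lee, T. Čadež, and K.-M. Kim, arXiv:2601.15799.

[16] A. Avila, Acta Math. **215**, 1 (2015).

[17] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002); H. H. Rugh, Ann. Math. **171**, 1707 (2010).

[18] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Sec. 2.3.
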